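\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\w}{\mathtt w}
\newcommand{\sn}{^{(N)}}
\newcommand{\MM}{\mathcal M^1_{m,d}}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F_G}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Large deviations for random spectral measures\\ by rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Gamboa and Rouault for the spectral measure of the $\beta$-Hermite ensemble, for all $\beta>0$ and in the topology of moments. The Killip--Simon sum rule is not assumed. The rate function is computed by factoring a rational function, and Bernstein polynomials reduce the general case to this computation. The proof needs neither Hardy space theory nor any large deviation estimate on eigenvalues.
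\end{abstract}

\section{Introduction}

This note simplifies the proof of the main theorem of \cite{GR}. We first describe the random measure involved and the proofs already known.

A self-adjoint $N\times N$ matrix $H$, with eigenvalues $\lambda_k$ and orthonormal eigenvectors $\psi_k$, has at the first basis vector $e_1$ the spectral measure
\begin{equation}\label{muw}
\mu_\w\sn=\sum_{k=1}^N\pi_k\delta_{\lambda_k},\qquad \pi_k=|\langle\psi_k,e_1\rangle|^2 .
\end{equation}
Gamboa and Rouault \cite{GR} showed that in the $\beta$-Hermite ensemble this measure obeys a large deviation principle (LDP) at speed $\beta N/2$. The rate function $I^\w$ is the reversed Kullback information with respect to the semicircle law $\SC$, plus a cost for each point of the support outside $[-2,2]$. Two routes lead to this result.

The direct route starts from (\ref{muw}). It is due to Gamboa, Nagel and Rouault \cite{GNR}, with an exposition by Breuer, Simon and Zeitouni \cite{BSZ}. It combines three LDPs: one at speed $N^2$ for the empirical distribution \cite{BAG}, a joint one for the extreme eigenvalues, and one for the weights.

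The original route \cite{GR} starts from the tridiagonal model, whose entries are independent. It quickly yields a rate function $S$ which is a series in these entries. The difficulty lies in the identity $S=I^\w$, the sum rule of Killip and Simon \cite{KS}. The inequality $I^\w\le S$ follows from an algebraic computation and semicontinuity. The hard half is $S\le I^\w$, where one starts from a measure that may have a rough density, a singular part and infinitely many outliers. Simon's simplified proof (\cite{Si04}, \cite[Chapter 3]{Si11}) treats such a measure through a factorization theorem for meromorphic Herglotz functions, with conditionally convergent Blaschke products. Missaoui \cite{Mi} replaces this theorem by the exponential representation of a Herglotz function and a boundary limit along ellipses. Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} regularize the measure, and then invoke Szeg\H o asymptotics with mass points and the Denisov--Rakhmanov theorem.

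We follow the tridiagonal route and remove this analytic step. Any measure with $I^\w<\infty$ can be approximated, \emph{without increasing $I^\w$}, by a polynomial multiple of $\SC$ plus finitely many atoms. The Cauchy--Stieltjes transform of such a measure, evaluated at $z+z^{-1}$, is a rational function of $z$. So the algebraic computation behind the easy half also proves the hard half.

Several ingredients are borrowed. The use of the tridiagonal model is that of \cite{GR}. The computation in Lemma \ref{step} is the step-by-step sum rule of \cite[Section 4]{KS}, written for rational functions, and our proof of $I^\w\le S$ is also from \cite{KS}. Approximating the measure and passing to the limit in $S$ is the strategy of \cite[Section 4]{NPVY}, the closest earlier work. The smoothing operator is Durrmeyer's \cite{Du}, with a Jacobi weight as in \cite{BX}. What we have not found in the literature is the reduction of the hard half to rational functions (Lemma \ref{smooth}). All the steps are proved below. We quote only the matrix model of \cite{DE} and textbook facts, which are stated before use.

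Section \ref{not} fixes the notation and the model, and Section \ref{tri} recalls the tridiagonal representation. The theorem is stated and proved in Section \ref{main}. The distributions that occur are listed in Section \ref{dist}.

\section{Notation and model}\label{not}

\subsection{Topology of moments}

We write $\MM$ for the set of probability measures on $\R$ which have finite moments $m_k(\mu)=\int x^k d\mu$ of all orders and are determined by them. It is a metric space for
\[
d(\mu,\nu)=\sum_{k\ge1}2^{-k}\frac{|m_k(\mu)-m_k(\nu)|}{1+|m_k(\mu)-m_k(\nu)|},
\]
and it contains all compactly supported probability measures. For measures carried by one fixed compact interval, convergence in $\MM$ is the same as weak convergence, by the Weierstrass theorem.

\subsection{$\beta$-Hermite ensemble}

Fix $\beta=2\beta'>0$. In (\ref{muw}), let $(\lambda_1,\dots,\lambda_N)$ have a density proportional to
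\[
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\exp\Big(-\frac{N\beta}{4}\sum_j\lambda_j^2\Big),
\]
and let $(\pi_1,\dots,\pi_N)$ be an independent vector with law $\mathrm{Dir}_N(\beta')$. The values $\beta=1$ and $\beta=2$ give the spectral measures of the GOE and the GUE.

\subsection{Large deviations and Kullback information}

A rate function is \emph{good} if its level sets are compact; it is then lower semicontinuous. We use four general results of \cite{DZ}, at a fixed speed $v_N\to\infty$.
\begin{itemize}
\item \emph{G\"artner--Ellis} (Theorem 2.3.6). Suppose that $v_N^{-1}\log\mathbb E\,e^{v_N\langle t,X_N\rangle}\to\Lambda(t)$ for all $t\in\R^d$. If $\Lambda$ is lower semicontinuous, finite near $0$, and differentiable inside its domain with a gradient that blows up at the boundary, then $(X_N)$ obeys the LDP with the Legendre transform of $\Lambda$ as good rate function.
\item \emph{Dawson--G\"artner} (Theorem 4.6.1). In a countable product of Polish spaces, LDPs for the first $k$ coordinates with good rate functions $I_k$, $k\ge1$, imply the LDP with good rate function $\sup_k I_k$.
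\item \emph{Restriction} (Lemma 4.1.5). An LDP remains valid in a Borel subset which carries the random variables and contains all points of finite rate.
\item \emph{Contraction} (Theorem 4.2.1). A continuous map $\Phi$ between metric spaces turns an LDP with good rate function $I$ into one with good rate function $y\mapsto\inf\{I(x):\Phi(x)=y\}$.
\end{itemize}

For a probability measure $\nu$, let $f_\nu$ denote the density with respect to $\SC$ of the part of $\nu$ that is absolutely continuous with respect to $\SC$. Then
\begin{equation}\label{KL}
\K(\SC\,|\,\nu)=-\int\log f_\nu\,d\SC
=\sup_{\varphi\in C_b(\R)}\Big\{\int\varphi\,d\SC-\log\int e^\varphi d\nu\Big\}\in[0,\infty].
\end{equation}
The second equality is the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}.

\section{Tridiagonal representation}\label{tri}

\subsection{Spectral map}

General references for this subsection are \cite[Chapters 1--3]{Si11} and \cite{KS}. Let $\mathcal B$ be the set of semi-infinite symmetric tridiagonal matrices $J$ with bounded diagonal entries $b_0,b_1,\dots\in\R$ and bounded off-diagonal entries $a_0,a_1,\dots\ge0$. We give it the topology of entrywise convergence. The spectral measure $\mu_J$ of $(J,e_1)$ is carried by $[-\|J\|,\|J\|]$. Each moment $m_k(\mu_J)=\langle e_1,J^ke_1\rangle$ is a polynomial in finitely many entries, so $J\mapsto\mu_J$ is continuous from $\mathcal B$ to $\MM$.

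By Favard's theorem, this map is a bijection from the matrices with all $a_j>0$ onto the probability measures with compact infinite support. The free matrix ($a_j\equiv1$, $b_j\equiv0$) corresponds to $\SC$. If $\mu=\mu_J$ has infinite support, we write $\mu'$ for the spectral measure of $J$ stripped of its first row and column.

The map $z\mapsto z+z^{-1}$ sends the punctured unit disc $\D\setminus\{0\}$ conformally onto $\mathbb C\setminus[-2,2]$, and the upper half-disc onto the lower half-plane. Put
\[
M_\mu(z)=\int\frac{d\mu(x)}{z+z^{-1}-x},\qquad z\in\D\setminus\R .
\]
Then $M_\mu(z)=z+O(z^2)$ at the origin, and $M_\SC(z)=z$. The Schur complement formula for the first entry of the resolvent reads
\begin{equation}\label{schur}
\frac1{M_\mu(z)}=z+z^{-1}-b_0-a_0^2M_{\mu'}(z).
\end{equation}

\begin{definition}
A probability measure $\mu$ with compact infinite support is called \emph{rational} if $M_\mu$ is the restriction of a rational function.
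\end{definition}

Thus $\SC$ is rational, and by (\ref{schur}) $\mu$ is rational if and only if $\mu'$ is. The Stieltjes inversion formula says that $\mu$ is the weak limit of the densities $x\mapsto\pi^{-1}\im\int(x-i\varepsilon-y)^{-1}d\mu(y)$ as $\varepsilon\downarrow0$. For rational $\mu$, these densities converge locally uniformly off a finite set, and we obtain two properties.
\begin{itemize}
\item[(a)] The poles of $M_\mu$ in $\D$ are real and simple, and $z\mapsto z+z^{-1}$ maps them bijectively onto $\supp(\mu)\setminus[-2,2]$.
\item[(b)] $f_\mu(2\cos\theta)=\im M_\mu(e^{i\theta})/\sin\theta$ for almost every $\theta\in(0,\pi)$.
\end{itemize}
For (a), note that $M_\mu(\bar z)=\overline{M_\mu(z)}$, so the limiting density vanishes outside $[-2,2]$. There $\mu$ is therefore a finite sum of atoms, and each atom gives one simple pole. For (b), note that the density of $\SC$ at $2\cos\theta$ is $\pi^{-1}\sin\theta$.

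\subsection{Tridiagonal representation of the $\beta$-Hermite ensemble}

Let $H\sn\in\mathcal B$ have independent entries
\begin{equation}\label{DE}
b_j\sn\sim\mathcal N\big(0;(\beta'N)^{-1}\big)\quad(j\le N-1),\qquad
(a_j\sn)^2\sim\gamma\big(\beta'(N-1-j),(\beta'N)^{-1}\big)\quad(j\le N-2),
\end{equation}
all other entries being zero. By Dumitriu and Edelman \cite[Theorem 2.12]{DE}, the spectral measure of $(H\sn,e_1)$ has the law of $\mu_\w\sn$.

\section{Large deviations in the $\beta$-Hermite ensemble}\label{main}

\subsection{Introduction}

The cost of an outlier at $x$ is
\[
\F(x)=\int_2^{|x|}\sqrt{t^2-4}\,dt\qquad(|x|\ge2),
\]
and we set $\F=0$ on $[-2,2]$. The substitution $t=s+s^{-1}$ gives
\begin{equation}\label{Fu}
\F(u+u^{-1})=\tfrac12(u^2-u^{-2})-\log u^2\qquad(u\in\R,\ |u|>1).
\end{equation}
The cost of a matrix will be
\[
S(J)=\sum_{j\ge0}\Big(\frac{b_j^2}2+G(a_j)\Big),\qquad G(a)=a^2-1-\log a^2\ge0,\quad G(0)=\infty .
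\]

\begin{definition}
A probability measure satisfies the Blumenthal--Weyl condition (B.W.c.) if its support consists of $[-2,2]$ together with points $E_1^+>E_2^+>\dots>2$ and $E_1^-<E_2^-<\dots<-2$. Each of the two lists may be empty, finite or infinite, and an infinite list must converge to the corresponding endpoint $\pm2$.
\end{definition}

\subsection{Main result}

\begin{theorem}[Gamboa--Rouault \cite{GR}]\label{thm}
For every $\beta>0$, the measures $\mu_\w\sn$ obey the LDP in $\MM$ at speed $\beta'N$, with the good rate function
\[
I^\w(\nu)=\begin{cases}
\K(\SC\,|\,\nu)+\sum_j\F(E_j^+)+\sum_j\F(E_j^-)&\text{if $\nu$ satisfies B.W.c.,}\\
+\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The two cases can be merged. For every $\nu$,
\begin{equation}\label{one}
I^\w(\nu)=\K(\SC\,|\,\nu)+\E(\nu),\qquad \E(\nu):=\sum_{x\in\supp(\nu)}\F(x),
\end{equation}
where the sum is the supremum of its finite subsums. Indeed, (\ref{one}) is clear under B.W.c. Conversely, suppose that its right side is finite. Then $\SC\ll\nu$, so the support contains $[-2,2]$. Also, for each $\varepsilon>0$ the support has finitely many points with $|x|\ge2+\varepsilon$, since each costs at least $\F(2+\varepsilon)>0$. So B.W.c. holds.

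Theorem \ref{thm} is the conjunction of the next two statements. The first gives an LDP and the second identifies its rate function.

\begin{theorem}\label{ldp}
The measures $\mu_\w\sn$ obey the LDP in $\MM$ at speed $\beta'N$, with the good rate function
\[
I(\nu)=\inf\{S(J):J\in\mathcal B,\ \mu_J=\nu\}\qquad(\inf\emptyset=\infty).
\]
\end{theorem}

\begin{theorem}\label{ident}
$I=I^\w$ on $\MM$.
\end{theorem}

Three lemmas prepare the proof of Theorem \ref{ident}.

\begin{lemma}\label{step}
If $\mu=\mu_J$ is rational, then $I^\w(\mu)=\frac12b_0^2+G(a_0)+I^\w(\mu')$.
\end{lemma}

\begin{proof}
The rational function $R(z)=z/M_\mu(z)$ has real coefficients and $R(0)=1$. We write it in lowest terms and use (\ref{schur}):
\[
R(z)=\frac{\prod_k(1-u_kz)}{\prod_l(1-v_lz)}=1-b_0z+z^2-a_0^2zM_{\mu'}(z)=1-b_0z+(1-a_0^2)z^2+O(z^3).
\]
Comparing the coefficients of $z^2$ in $\log R$ gives
\begin{equation}\label{newton}
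\frac12\Big(\sum_ku_k^2-\sum_lv_l^2\Big)=\frac{b_0^2}2+a_0^2-1 .
\end{equation}
In $\D$, the zeros of $R$ are the poles of $M_\mu$, and the poles of $R$ are those of $M_{\mu'}$. By (a), the $u_k$ with $|u_k|>1$ are real, and the corresponding numbers $u_k+u_k^{-1}$ list $\supp(\mu)\setminus[-2,2]$ without repetition. The same holds for the $v_l$ and $\mu'$.

Next, take imaginary parts in (\ref{schur}) at $z=e^{i\theta}$. By (b),
\[
|R(e^{i\theta})|^2f_\mu(2\cos\theta)=a_0^2f_{\mu'}(2\cos\theta)\qquad\text{a.e.}
\]
We integrate the logarithm against $d\SC=\frac2\pi\sin^2\theta\,d\theta$ on $(0,\pi)$. Since $\log|R(e^{i\theta})|$ is integrable and even in $\theta$,
\begin{equation}\label{Kstep}
\K(\SC\,|\,\mu)=\K(\SC\,|\,\mu')-\log a_0^2+\sum_kL(u_k)-\sum_lL(v_l),
\end{equation}
where
\[
L(u)=\int_{-\pi}^{\pi}\log|1-ue^{i\theta}|^2\,(1-\cos2\theta)\,\frac{d\theta}{2\pi}.
\]
For $|u|\le1$, the series $\log|1-ue^{i\theta}|^2=-2\re\sum_{m\ge1}u^me^{im\theta}/m$ converges in $L^2$. Only $m=2$ contributes to the integral, so $L(u)=\frac12\re u^2$. For real $u$ with $|u|>1$, we have $|1-ue^{i\theta}|=|u|\,|1-u^{-1}e^{i\theta}|$, and (\ref{Fu}) gives
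\[
L(u)=\log u^2+\tfrac12u^{-2}=\tfrac12u^2-\F(u+u^{-1}).
\]
Hence, by (\ref{newton}),
\[
\sum_kL(u_k)-\sum_lL(v_l)=\frac{b_0^2}2+a_0^2-1-\E(\mu)+\E(\mu'),
\]
with $\E(\mu)$ and $\E(\mu')$ finite. Inserting this in (\ref{Kstep}) proves the lemma.
\end{proof}

\begin{lemma}\label{smooth}
If $I^\w(\nu)<\infty$, there are rational measures $\nu_n$ converging to $\nu$ in $\MM$ such that $I^\w(\nu_n)\le I^\w(\nu)$.
\end{lemma}

\begin{proof}
The measure $\nu$ satisfies B.W.c., so its support is compact, and $\log f_\nu\in L^1(\SC)$. Let $\bar\nu$ be the restriction of $\nu$ to $[-2,2]$. Fix $n\ge1$, put $t=(x+2)/4$, and consider the Bernstein polynomials
\[
B_j(x)=\binom nj t^j(1-t)^{n-j},\qquad 0\le j\le n .
\]
They are nonnegative on $[-2,2]$ and add up to $1$. Define
\[
p_j=\int B_j\,d\SC,\qquad \rho_j=\frac{B_j}{p_j}\,\SC,\qquad c_j=\frac1{p_j}\int B_j\,d\bar\nu,\qquad q_n=\sum_jc_jB_j .
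\]
Each $\rho_j$ is a probability measure, and $c_j\ge\int f_\nu\,d\rho_j>0$ because $\bar\nu\ge f_\nu\,\SC$. Two applications of Jensen's inequality give
\begin{equation}\label{jensen}
\int\log q_n\,d\SC\ \ge\ \sum_jp_j\log c_j\ \ge\ \sum_jp_j\int\log f_\nu\,d\rho_j\ =\ \int\log f_\nu\,d\SC .
\end{equation}

By definition,
\[
q_n\,\SC=\int\Big(\sum_jB_j(x)\rho_j\Big)\,d\bar\nu(x),
\]
so $q_n\SC$ has the same mass as $\bar\nu$. In the variable $t$, $\rho_j$ is the beta law with parameters $(j+\frac32,\,n-j+\frac32)$. Its mean is $(j+\frac32)/(n+3)$ and its variance is at most $1/(4n)$. The weights $B_j(x)$ are those of the binomial law with parameters $(n,t)$. By Chebyshev's inequality, $\sum_jB_j(x)\rho_j\to\delta_x$ weakly for every $x\in[-2,2]$. By dominated convergence, $q_n\SC\to\bar\nu$ weakly.

Now set
\[
\nu_n=\frac1{Z_n}\Big(q_n\,\SC+\nu|_{\{|x|>2+1/n\}}\Big),\qquad Z_n=1-\nu\{2<|x|\le2+1/n\}.
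\]
We have $0<Z_n\le1$ and $Z_n\to1$. The $\nu_n$ are probability measures carried by $\supp(\nu)$, and they converge to $\nu$ weakly, hence in $\MM$. The inclusion of supports gives $\E(\nu_n)\le\E(\nu)$. Since $f_{\nu_n}=q_n/Z_n\ge q_n$, (\ref{jensen}) gives $\K(\SC\,|\,\nu_n)\le\K(\SC\,|\,\nu)$.

It remains to see that $\nu_n$ is rational. Its support contains $[-2,2]$. With $\zeta=z+z^{-1}$, each of its finitely many atoms $E$ contributes a multiple of $1/(\zeta-E)$ to $M_{\nu_n}(z)$. Moreover, since $M_\SC(z)=z$,
\[
\int\frac{q_n(x)}{\zeta-x}\,d\SC(x)=z\,q_n(\zeta)-\int\frac{q_n(\zeta)-q_n(x)}{\zeta-x}\,d\SC(x),
\]
and the last integral is a polynomial in $\zeta$.
\end{proof}

\begin{lemma}\label{lsc}
If $\nu_n\to\nu$ weakly, then $I^\w(\nu)\le\liminf_nI^\w(\nu_n)$.
\end{lemma}

\begin{proof}
We treat the two terms of (\ref{one}) separately. By (\ref{KL}), $\K(\SC\,|\,\cdot)$ is a supremum of weakly continuous functions. For $\E$, choose distinct points $x_1,\dots,x_k$ of $\supp(\nu)$ and disjoint open intervals $U_i\ni x_i$. For large $n$ we have $\nu_n(U_i)>0$ for every $i$, and so $\E(\nu_n)\ge\sum_i\inf_{U_i}\F$. Since $\F$ is continuous, shrinking the intervals gives $\liminf_n\E(\nu_n)\ge\sum_i\F(x_i)$. Now take the supremum over the choice of points.
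\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
Fix $k$ and let $N>k$. By (\ref{DE}),
\[
\frac1{\beta'N}\log\mathbb E\exp\Big(\beta'N\sum_{j<k}\big[s_jb_j\sn+t_j(a_j\sn)^2\big]\Big)
=\sum_{j<k}\Big[\frac{s_j^2}2-\frac{N-1-j}N\log(1-t_j)\Big]
\]
if all $t_j<1$, and the left side is infinite otherwise. The limit $\sum_{j<k}[s_j^2/2-\log(1-t_j)]$ satisfies the G\"artner--Ellis hypotheses. The Legendre transform of $-\log(1-t)$ is $y-1-\log y$ for $y>0$, and $\infty$ for $y\le0$. After the contraction $y\mapsto\sqrt{|y|}$, we see that $(b_j\sn,a_j\sn)_{j<k}$ obeys the LDP with good rate function $\sum_{j<k}(b_j^2/2+G(a_j))$.

By the Dawson--G\"artner theorem, the full sequence of entries obeys the LDP in $(\R\times[0,\infty))^{\mathbb N}$ with good rate function $S$. A sequence with $S<\infty$ is bounded, and $H\sn\in\mathcal B$, so this LDP restricts to $\mathcal B$, with the same level sets. Contraction by the continuous map $J\mapsto\mu_J$ finishes the proof.
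\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
\emph{The inequality $I^\w\le I$.} Let $\nu=\mu_J$ with $S(J)<\infty$, so that all $a_j>0$. Let $J_n$ have the entries $(b_j,a_j)$ of $J$ for $j<n$, and the entries $(0,1)$ for $j\ge n$. Stripping $J_n$ $n$ times gives the free matrix, so all the measures met along the way are rational. Since $I^\w(\SC)=0$, Lemma \ref{step} yields
\[
I^\w(\mu_{J_n})=\sum_{j<n}\Big(\frac{b_j^2}2+G(a_j)\Big)\le S(J).
\]
The $J_n$ have bounded norms and tend to $J$ entrywise, so $\mu_{J_n}\to\nu$ weakly. Lemma \ref{lsc} gives $I^\w(\nu)\le S(J)$.

\emph{The inequality $I\le I^\w$.} If $\mu=\mu_J$ is rational, then $n$ applications of Lemma \ref{step} and the bound $I^\w\ge0$ give
\[
\sum_{j<n}\Big(\frac{b_j^2}2+G(a_j)\Big)\le I^\w(\mu)\qquad\text{for all }n .
\]
Hence $I(\mu)\le S(J)\le I^\w(\mu)$. Now let $\nu$ be any measure with $I^\w(\nu)<\infty$, and take $\nu_n$ from Lemma \ref{smooth}. The function $I$ is lower semicontinuous by Theorem \ref{ldp}, so
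\[
I(\nu)\le\liminf_nI(\nu_n)\le\liminf_nI^\w(\nu_n)\le I^\w(\nu).\qedhere
\]
\end{proof}

\subsection{Why truncation alone does not suffice}

By the uniqueness in Favard's theorem, Theorem \ref{ident} says that $S(J)=I^\w(\mu_J)$ for every $J\in\mathcal B$ with positive $a_j$. The argument above therefore also proves the Killip--Simon sum rule in full.

Each half of the proof uses an approximation that does not increase one of the two functionals, and the semicontinuity of the other. Truncating the matrix does not increase $S$, but gives no a priori bound on $I^\w(\mu_{J_n})$ in terms of $I^\w(\mu_J)$. Smoothing the measure supplies this missing bound. The matrix of a smoothed measure is in general not free from any rank on, which is why Lemma \ref{step} is stated for all rational measures. The singular part and the accumulating outliers of $\nu$ never reach the complex-variable computation: they are dealt with by the relations $\bar\nu\ge f_\nu\,\SC$ and $\supp(\nu_n)\subset\supp(\nu)$.

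\subsection{Some distributions}\label{dist}

\paragraph{Gamma.} The law $\gamma(a,b)$ has density proportional to $x^{a-1}e^{-x/b}$ on $(0,\infty)$. Its moment generating function is $(1-bt)^{-a}$ for $t<1/b$, and is infinite otherwise.

\paragraph{Beta.} The beta law with parameters $(a,b)$ has density proportional to $t^{a-1}(1-t)^{b-1}$ on $(0,1)$. Its mean is $a/(a+b)$ and its variance is at most $1/(4(a+b+1))$.

\paragraph{Dirichlet.} The law $\mathrm{Dir}_N(a)$ has density proportional to $(\pi_1\cdots\pi_N)^{a-1}$ on the simplex $\{\pi_k>0,\ \sum_k\pi_k=1\}$.

\paragraph{Semicircle.} The law $\SC$ has density $\sqrt{4-x^2}/(2\pi)$ on $[-2,2]$. Its image under $x\mapsto(x+2)/4$ is the beta law with parameters $(\frac32,\frac32)$.

\end{document}
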